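\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
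\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Reflection positivity on compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neeb and \'Olafsson obtained the irreducible spherical unitary representations of the Lorentz group by Osterwalder--Schrader quantization on the sphere. We show that every unitary representation of every connected linear semisimple Lie group arises in this way from the compact dual symmetric space, taken in two copies where necessary, and that the Markov condition can always be satisfied. The half-sphere is replaced by the ball of radius $\pi/2$ which generates the complex crown, and this radius cannot be increased. Irreducible representations can be realized in vector bundles of finite rank. For the Markov condition we use bundles of infinite rank, and we prove that on projective spaces this cannot be avoided.
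\end{abstract}
\maketitle

\section{Introduction}

Reflection positivity turns unitary representations of a Lie group into unitary representations of its Cartan dual. In this article we determine, for compact groups, which representations of the dual group can be reached.

We first recall the concepts involved (\cite{NO15,NO18}). Let $\tau$ be an involutive automorphism of a Lie group $G$, let $K$ be an open subgroup of $G^\tau$, and let $\g=\fk\oplus\fq$ be the eigenspace decomposition. The dual Lie algebra is $\g^c=\fk\oplus i\fq$. Consider a unitary representation of $G$ on $\cE$, a unitary involution $\theta$ implementing $\tau$, and a closed $K$-invariant subspace $\cE_+$ on which $\la\theta\cdot,\cdot\ra$ is positive semidefinite. This form defines a Hilbert space $\widehat\cE$. If $\cE_+$ has a dense $\g$-invariant subspace of smooth vectors, then $\g^c$ acts on its image in $\widehat\cE$ by skew-symmetric operators. If the actions of $\g^c$ and $K$ come from a unitary representation $\pi$ of a dual group $G^c$, one speaks of a \emph{euclidean realization} of $\pi$. The realization is \emph{Markov} if the $\theta$-fixed vectors of $\cE_+$ are mapped onto $\widehat\cE$.

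Neeb and \'Olafsson \cite{NO20} treat $G=\mathrm O_{n+1}(\R)$ and $G^c=\mathrm O_{1,n}(\R)^\uparrow$. They prove that the resolvents $(m^2-\Delta)^{-1}$ on $\mathbb S^n$, with $\cE_+$ generated by the test functions on a half-sphere, realize exactly the non-trivial irreducible spherical representations of $G^c$. Reflection positivity and the Markov property come from the results of Dimock and Jaffe--Ritter on dissecting involutions (\cite{Di04,JR08}). No other irreducible compact symmetric space has such an involution (\cite{NO22}).

Our setting is as follows. Let $G$ be a compact Lie group, $\sigma\in G$ an element of order two, $\tau$ the conjugation by $\sigma$, and $K\subseteq G^\tau$ an open subgroup with $\sigma\notin K$. We assume $\fq\ne\{0\}$ and put
\[ M=G/K,\qquad o=eK,\qquad G^c=K\exp(i\fq)\subseteq G_\C. \]
The sphere is of this form. So is the disjoint union of two copies of any compact symmetric space $U/K$, with $G=U\rtimes\{e,\sigma\}$. Hence every non-compact connected linear semisimple group occurs as $G^c$. For semisimple $\g$ let
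\[ M_r=\{\exp(X).o: X\in\fq,\ \|\ad X\|<r\}. \]
Then $G^c.M_{\pi/2}$ is the complex crown of $G^c/K$, and for the sphere $M_{\pi/2}$ is the half-sphere. In a realization \emph{on $(M,M_r)$}, the space $\cE$ is a completion of the space of sections of a homogeneous vector bundle over $M$, and $\cE_+$ is generated by all sections supported in $M_r$ (Definition~\ref{def:real}).

\begin{mainthm}
Suppose that $\g$ is semisimple and that the components of $M$ are simply connected.
\begin{itemize}
\item[\rm(i)] For $0<r\le\pi/2$, every unitary representation of $G^c$ has a Markov euclidean realization on $(M,M_r)$.
\item[\rm(ii)] For $\pi/2<r\le\pi$, a unitary representation with a euclidean realization on $(M,M_r)$ is trivial on $\exp(i\fq)$.
\end{itemize}
For small $r$, assertion {\rm(i)} holds without the assumptions on $\g$ and $M$.
\end{mainthm}

The article is organized as follows. Section~\ref{sec:2} contains the geometric preliminaries. In Section~\ref{sec:3} we continue orbit maps of $K$-finite vectors to $M_{\pi/2}$ by an elementary estimate. This already realizes each irreducible representation in the bundle attached to any of its $K$-types, so that spherical representations have scalar realizations (Theorem~\ref{thm:finite}).

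Section~\ref{sec:4} is the main part. The Markov condition says that each $\xi\in\widehat\cE$ has a representative of norm $\|\xi\|$. We achieve this by adjoining null vectors to $\cE_+$. The difficulty is to represent these by sections supported in the fixed set $M_r$, which is done in Proposition~\ref{prop:ext}. Assertion (i) is Theorem~\ref{thm:main}.

In Section~\ref{sec:5} we prove (ii). We then ask whether finite rank and the Markov property can be had together, as on the sphere. In general they cannot. Among irreducible simply connected spaces, only spheres carry such a realization of a spherical principal series representation with a covariance dominating a Sobolev norm (Theorem~\ref{thm:coercive}). On projective spaces the obstruction persists without any condition on the covariance (Theorem~\ref{thm:proj}).

\medskip\noindent{\bf Background:}
The passage in the opposite direction, from reflection positive distributions to representations of $G^c$, is developed in \cite{MNO15}, and the circle group is treated in \cite{NO15}. The de Sitter side of \cite{NO20} has been pursued in \cite{OS23,FNO24}. For irreducible representations, the extension of orbit maps to the crown is due to Kr\"otz and Stanton \cite{KS04}. Their polynomial growth is due to Kr\"otz and Opdam \cite{KO08} for spherical vectors and to Simon \cite{Si24} for $K$-finite vectors. We need both facts for reducible representations and therefore include a proof. Assertion (ii) is a euclidean counterpart of the maximality of the crown (\cite{KS05}).

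\subsection*{Notation}
Scalar products are linear in the second argument, and Haar measures have mass one. We fix an $\Ad(G)$-invariant scalar product on $\g$, with norm $|\cdot|_2$, and write $\Delta=\sum_jE_j^2$ for an orthonormal basis $(E_j)$. We also fix an $\Ad(G)$-invariant norm $|\cdot|$ with $\|\ad X\|\le|X|$, namely $|X|=\|\ad X\|$ if $\g$ is semisimple. We put
\[ \Exp X=\exp(X).o,\quad \Omega_t=\{X\in\fq:|X|<t\},\quad M_t=\Exp\Omega_t,\quad G_t=\exp(\Omega_t)K,\quad g^\sharp=\tau(g)^{-1}. \]
The component of $o$ is denoted $M^\circ$. For a vector $n$ in a representation of $G$ we write $h*n=\int_Gh(g)\,g.n\,dg$.

For a unitary representation $(\pi,\cH)$ of $G^c$, let $\cH_K\subseteq\cH^\infty$ be the dense space of $K$-finite smooth vectors. The enveloping algebra $\cU(\g)$ of $\g_\C=\g^c_\C$ acts on $\cH^\infty$. Here $\fk$ acts by skew-symmetric operators and $X\in\fq$ by an essentially selfadjoint operator. The exponential of its closure is denoted $e^X$.

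\section{Euclidean realizations on compact symmetric spaces}\label{sec:2}

In this section we describe the geometry of the balls $M_r$ and define the realizations to be constructed.

\subsection{The geometric setting}

\begin{defn}
A radius $r\in(0,\pi/2]$ is \emph{admissible} if $\Exp$ is injective on $\Omega_{2r}$ and $\sigma.o\notin M_{2r}$.
\end{defn}

The differential of $\Exp$ at $X$ is given by $\sinh(\ad X)/\ad X$, which is invertible for $|X|<\pi$. For admissible $r$, the map $\Exp:\Omega_{2r}\to M_{2r}$ is therefore an analytic diffeomorphism. All small $r$ are admissible.

If $\g$ is semisimple and $M^\circ$ is simply connected, then every $r\le\pi/2$ is admissible. Indeed, the cut locus then coincides with the first conjugate locus (\cite{Cr62}), so that $\Exp$ is injective on $\Omega_\pi$. As $\fq$ has no non-zero $K$-fixed vector, $o$ is the only $K$-fixed point of $M_\pi$. Hence $\sigma.o\notin M_\pi$.

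\begin{ex}\label{ex:double}
(a) Let $G=\mathrm O_{a+b}(\R)$ with $a$ odd and $a+b\ge3$, $\sigma=\mathrm{diag}(-1_a,1_b)$ and $K=\mathrm{SO}_a(\R)\times\mathrm O_b(\R)$. Then $M$ is the Grassmannian of oriented $a$-planes. The case $a=1$, $r=\pi/2$ is the setting of \cite{NO20}.

(b) Let $\tau$ be an involution of a compact Lie group $U$ and $K\subseteq U^\tau$ an open subgroup. For $G=U\rtimes_\tau\{e,\sigma\}$, the space $M$ consists of two copies of $U/K$, exchanged by $\sigma$. If $U$ is connected and simply connected, then so is $M^\circ=U/K$.
\end{ex}

Until the end of Section~\ref{sec:4}, $r$ is admissible. Put $\ell(\Exp X)=|X|$ for $X\in\Omega_{2r}$ and $\ell=2r$ outside $M_{2r}$. This function is continuous, since for $t<2r$ the set $\{\ell<t\}$ is open and $\{\ell\le t\}$ is compact. In particular $\ell(\Exp X)=2r$ for $|X|=2r$. We define
\[ d(g.o,h.o)=\ell(g^{-1}h.o)\qquad\text{and}\qquad (g.o)^*=g\sigma.o. \]

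\begin{lem}\label{lem:metric}
The following assertions hold:
\begin{itemize}
\item[\rm(i)] $d$ is a $G$-invariant metric, and $*$ is an isometric involution commuting with $G$. In particular $G_r^\sharp G_r=G_{2r}$.
\item[\rm(ii)] For $m_1,m_2\in M$ and $t\ge0$, there is a point $m_3$ with $d(m_2,m_3)\le t$ and $d(m_1,m_3)=\min(d(m_1,m_2)+t,2r)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The sets $G_t$ are $K$-biinvariant and stable under $\tau$ and inversion. It only remains to prove $\ell(g\exp(Y).o)\le\ell(g.o)+|Y|$ for $Y\in\fq$. Where $g\exp(tY)\in G_{2r}$, write it as $\exp(Z(t))k(t)$. Then
\[ \frac{\sinh\ad Z}{\ad Z}Z'=\Ad(k)Y,\qquad\text{so that}\qquad Z'\in\Ad(k)Y+[\fk,Z]. \]
As $[\fk,Z]$ is tangent to the orbit $\Ad(K)Z$, on which $|\cdot|$ is constant, the upper right derivative of $t\mapsto\ell(g\exp(tY).o)$ is at most $|Y|$. At all other $t$ this function attains its maximum, so the same bound holds there.

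(ii) We may assume $m_1=o$. If $m_2\notin M_{2r}$, take $m_3=m_2$. Otherwise prolong the ray from $o$ through $m_2$.
\end{proof}

We put $M_+=M_r$ and $M_-=\sigma.M_+=\{m:d(m^*,o)<r\}$, and write
\[ m\perp m'\quad\text{if}\quad d(m^*,m')=2r. \]
This relation is closed, symmetric and $G$-invariant. By the triangle inequality,
\begin{equation}\label{eq:perp}
m\perp m'\quad\text{never holds for}\quad (m,m')\in M_-\times M_+.
\end{equation}
As $m\perp m$ for all $m$, the sets $M_\pm$ are disjoint. For the half-sphere, $*$ is the antipodal map and $\perp$ is equality.

\subsection{Covariances}

Let $V$ be an algebraic direct sum of finite-dimensional $K$-modules, and let $\cT(V)=(C^\infty(G)\otimes V)^K$ be the space of smooth sections of $G\times_KV$. We call $\dim V$ the \emph{rank}. A \emph{covariance} is a $G$-invariant positive semidefinite hermitian form $C$ on $\cT(V)$ which is continuous on $\cT(V')$ for each finite-dimensional submodule $V'$. It defines a unitary representation of $G$ on a Hilbert space $\cE$, and we write $\theta$ for the action of $\sigma$. Let $\cT_+$ be the space of sections with compact support in $M_+$, let $\cE_+$ be the closure of its image in $\cE$, and put $\cE_0=\{a\in\cE_+:\theta a=a\}$.

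\begin{defn}\label{def:real}
A \emph{euclidean realization} of $(\pi,\cH)$ on $(M,M_+)$ is a covariance $C$ together with a $(\g,K)$-equivariant linear map $q:\cT_+\to\cH^\infty$ whose range is dense in $\cH$, such that
\begin{equation}\label{eq:OS}
C(\sigma.f,f')=\la qf,qf'\ra\qquad\text{for}\qquad f,f'\in\cT_+.
\end{equation}
Then $q$ extends to a contraction $\cE_+\to\cH$, which identifies $\widehat\cE$ with $\cH$ and is isometric on $\cE_0$. The realization is \emph{Markov} if $q(\cE_0)=\cH$ (cf.\ \cite[\S2.3]{NO18}).
\end{defn}

This definition and the next lemma make sense for every open $K$-invariant subset $M_+$.

\begin{lem}\label{lem:basic}
For a euclidean realization, the following assertions hold:
\begin{itemize}
\item[\rm(i)] If $X\in\fq$ and $\exp(tX).f\in\cT_+$ for $0\le t\le1$, then $qf\in\cD(e^X)$ and $q(\exp(X).f)=e^Xqf$.
\item[\rm(ii)] If $\inf\{\|a\|:a\in\cE_+,\ qa=\xi\}=\|\xi\|$ for all $\xi$ in a dense subset of $\cH$, then the realization is Markov.
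\end{itemize}
\end{lem}

\begin{proof}
(i) The curve $w(t)=q(\exp(tX).f)$ is differentiable with $w'=Xw$. The assertion follows by applying the spectral projections of $X$ for bounded intervals.

(ii) The infimum is attained at some $a$, and $\la\theta a,a\ra=\|\xi\|^2=\|a\|^2$ implies $\theta a=a$. Thus the closed subspace $q(\cE_0)$ is dense.
\end{proof}

By (i), $q(\cT_+)$ consists of analytic vectors for each $X\in\fq$. Hence $C$ determines $\pi$ up to equivalence.

\begin{rem}
The second copy in Example~\ref{ex:double}(b) is needed in general. On $\mathbb P^n(\C)$, $n\ge2$, the only $K$-fixed point is $o$. An involution compatible with $\tau$ is therefore the geodesic symmetry at $o$, and this preserves every $K$-invariant set. Then $\theta\cE_+=\cE_+$, positivity forces $\theta=1$ on $\cE_+$, and $\fq$ acts trivially.
\end{rem}

\section{Analytic continuation and realizations of finite rank}\label{sec:3}

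In this section we construct a first realization, without regard to the Markov condition. In any unitary representation of $G^c$, the operator $\Delta$ is essentially selfadjoint (\cite{NS59}), and its spectral projections commute with $G^c$. By Zorn's Lemma, the representation is a direct sum of representations $(\pi,\cH)$ with the following property:
\begin{equation}\label{eq:cyc}
\Delta\text{ is bounded on }\cH^\infty,\text{ and }\cH_K\text{ contains a cyclic vector.}
\end{equation}
We assume \eqref{eq:cyc} throughout this section.

\subsection{Orbit maps}

\begin{prop}\label{prop:orbit}
For $v\in\cH_K$, the following assertions hold:
\begin{itemize}
\item[\rm(i)] For $X\in\Omega_{\pi/2}$ we have $v\in\cD(e^X)$, $e^Xv\in\cH^\infty$, and $e^XEv=(e^{\ad X}E)e^Xv$ for $E\in\g$.
\item[\rm(ii)] There are $c,b>0$ with $\|e^Xv\|\le c\,(\pi/2-|X|)^{-b}$ on $\Omega_{\pi/2}$.
\item[\rm(iii)] The formula $\pi(\exp(X)k)v:=e^X\pi(k)v$ defines a continuous map $G_r\to\cH^\infty$ which is analytic as a map into $\cH$. It satisfies $\frac d{dt}\big|_{0}\pi(\exp(tE)x)v=E\pi(x)v$ for $E\in\g$.
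\end{itemize}
\end{prop}

\begin{proof}
{\bf Step 1: An a priori estimate.} Let $X\in\Omega_{\pi/2}$ and $\gamma=\cos|X|$. Let $w:F\to\cH^\infty$ be a linear map on a finite-dimensional Hilbert space such that
\begin{equation}\label{eq:type}
(e^{\ad X}Z)w=w\circ\delta(Z)\quad\text{for }Z\in\fk,\qquad\text{where }\|\delta(Z)\|\le\kappa|Z|_2.
\end{equation}
Define $\nabla w:\g\otimes F\to\cH^\infty$ by $E\otimes u\mapsto Ewu$. We use Hilbert--Schmidt norms, and in this step $c$ denotes constants depending only on $\g$ and $\pi$.

On $\fk$, the operator $\cosh(\ad X)$ has an inverse of norm at most $\gamma^{-1}$. For each unit vector $Z\in\fk$ there is thus a $Y\in\fq$ with $Z+Y\in e^{\ad X}\fk$ and $|Z+Y|_2\le\gamma^{-1}$. As $Z$ is skew-symmetric and $Y$ is symmetric,
\[ \|Zw\|^2+\|Yw\|^2+\la w,[Y,Z]w\ra=\|(Z+Y)w\|^2\le\kappa^2\gamma^{-2}\|w\|^2. \]
Summing over an orthonormal basis $(Z_j)$ of $\fk$, we get
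\[ \|\nabla w\|^2=\la w,\Delta w\ra+2\sum_j\|Z_jw\|^2\le c(1+\kappa^2)\gamma^{-2}\|w\|^2+c\gamma^{-1}\|w\|\,\|\nabla w\|. \]
Hence $\|\nabla w\|\le c(1+\kappa)\gamma^{-1}\|w\|$. Now $\nabla w$ again satisfies \eqref{eq:type}, with $\ad(e^{\ad X}Z)\otimes1+1\otimes\delta(Z)$ in place of $\delta(Z)$, and so with $\kappa+c$ in place of $\kappa$. By induction there is a constant $A=A(\kappa)$, independent of $X$, with
\begin{equation}\label{eq:an}
\|\nabla^nw\|\le(A/\gamma)^n\,n!\,\|w\|\qquad\text{for all }n.
\end{equation}

{\bf Step 2: Continuation along rays.} Let $F$ be the span of $\pi(K)v$. Suppose that, for some $X\in\Omega_{\pi/2}$, we have $F+\g F\subseteq\cD(e^X)$ and (i) holds for all vectors in $F$. This is true for $X=0$. Then $w=e^X|_F$ satisfies \eqref{eq:type}, with $\kappa$ depending only on $F$. By \eqref{eq:an}, the series $\sum_nt^nX^nDw/n!$ converges in $\cH^\infty$ for $D\in\cU(\g)$ and $0\le t|X|_2<\gamma/A$. Its sum is $e^{tX}Dw$. The identity $X^nE=\sum_j\binom nj((\ad X)^jE)X^{n-j}$ gives $e^{tX}Ew=(e^{t\ad X}E)e^{tX}w$. Thus our supposition also holds for $(1+t)X$. The step length $\gamma/A$ is bounded below on compact subsets of $\Omega_{\pi/2}$, and (i) follows.

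By \eqref{eq:an}, we also have $\frac d{dt}\log\|e^{tX}|_F\|\le A|X|_2/\cos(t|X|)$. Integration over $[0,1]$, using $\cos s\ge1-2s/\pi$, gives (ii).

{\bf Step 3: Regularity.} For $u\in\cH_K$, differentiation of $\la e^{(1-t)X}u,e^{tX'}v\ra$ yields
\[ \la u,e^{X'}v-e^Xv\ra=\int_0^1\la(X'-X)e^{(1-t)X}u,e^{tX'}v\ra\,dt. \]
Together with (ii), this shows first that $X\mapsto e^Xv$ is weakly continuous. It then shows that the derivative of $\la u,e^Xv\ra$ in the direction $Y$ is $\la u,e^X(\int_0^1e^{-t\ad X}Y\,dt)v\ra$. By the formula for the differential of $\exp$, this means that
\[ \tfrac d{dt}\big|_0\la u,\pi(x\exp tE)v\ra=\la u,\pi(x)Ev\ra\qquad\text{for}\qquad x\in G_r,\ E\in\g. \]
By (i), $\pi(x)Dv=(\Ad(x)D)\pi(x)v$ for $D\in\cU(\g)$. So Taylor's formula and \eqref{eq:an} give the norm convergent expansion $\pi(x\exp E)v=\sum_n\pi(x)E^nv/n!$ for small $E$. The last two identities imply (iii).
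\end{proof}

\begin{lem}\label{lem:kernel}
For $v\in\cH_K$ there is a distribution on $G$ whose restriction to $G_{2r}$ is an analytic function $\varphi$ with $\varphi(x^\sharp y)=\la\pi(x)v,\pi(y)v\ra$ for $x,y\in G_r$.
\end{lem}

\begin{proof}
Let $\Psi(x,y)=\la\pi(x)v,\pi(y)v\ra$, and put $\varphi(k\exp Z)=\Psi(\exp(Z/2)k^{-1},\exp(Z/2))$ for $k\in K$ and $Z\in\Omega_{2r}$. The kernel $\Psi$ is invariant under $(x,y)\mapsto(\tau(g)x,gy)$ for $g\in K$. By Proposition~\ref{prop:orbit}(iii) it is also infinitesimally invariant under this action of $G$. Hence $\Psi(x,y)=\varphi(x^\sharp y)$ near $K\times K$, and then on $G_r\times G_r$ by analyticity.

By Proposition~\ref{prop:orbit}(ii), $|\varphi(k\exp Z)|\le c(2r-|Z|)^{-2b}$. Since $k\exp(2rZ/|Z|)\notin G_{2r}$, the function $\varphi$ is bounded by a negative power of the distance to $G\setminus G_{2r}$. By Taylor's formula, integration against $\varphi$ is continuous on $C_c^\infty(G_{2r})$ for some $C^n$-norm. The Hahn--Banach Theorem provides the extension.
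\end{proof}

\subsection{Models}

It is convenient to work with functions on fiber bundles over $M$ in place of sections.

\begin{defn}
Let $N$ be a finite disjoint union of closed $G$-manifolds $N_j$, let $p:N\to M$ be a smooth equivariant map, and put $N_\pm=p^{-1}(M_\pm)$. A \emph{model} $(N,C,q)$ of $\pi$ consists of
\begin{itemize}
\item a $G$-invariant scalar product $C$ on $C^\infty(N)$, equivalent to that of a Sobolev space $\bigoplus_jH^{s_j}(N_j)$ with $s_j\in\mathbb N$, and
\item a $(\g,K)$-equivariant map $q:C^\infty_c(N_+)\to\cH^\infty$ with dense range in $\cH$, satisfying \eqref{eq:OS}.
\end{itemize}
\end{defn}

A model defines a euclidean realization. Indeed, $N=G\times_KN_o$ for $N_o=p^{-1}(o)$. Let $V$ be the space of $K$-finite smooth functions on $N_o$. Then $C^\infty(G)\otimes V$ is dense in $C^\infty(G\times N_o)$, and averaging over $K$ shows that $\cT(V)$ is dense in $C^\infty(N)$. Likewise $\cT_+$ is dense in $C_c^\infty(N_+)$. Both descriptions therefore give the same spaces $\cE$ and $\cE_+$.

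\begin{prop}\label{prop:first}
The representation $\pi$ has a model with $N=G$ and $p(g)=g.o$.
\end{prop}

\begin{proof}
Let $v\in\cH_K$ be cyclic, and put $q\chi=\int\chi(x)\pi(x)v\,dx$ for $\chi\in C_c^\infty(G_r)$. By Proposition~\ref{prop:orbit}(iii), $q$ is $(\g,K)$-equivariant, and the closure of its range contains the span of $\cU(\g)\pi(K)v$. By \eqref{eq:an}, this span consists of analytic vectors. Its closure is thus $G^c$-invariant, hence equal to $\cH$.

Extend $\varphi$ as in Lemma~\ref{lem:kernel} and put
\[ B(\chi,\chi')=\iint\overline{\chi(x)}\chi'(y)\varphi(\sigma x^{-1}y)\,dx\,dy. \]
This form is $G$-invariant and bounded on $H^s(G)$ for some $s\in\mathbb N$. It satisfies \eqref{eq:OS} because $\sigma x^{-1}\sigma=x^\sharp$. By $\sigma$-invariance, so does its hermitian part $B'$. Now let $C=B'+R\la\cdot,(1-\Delta)^s\cdot\ra_{L^2}$ with $R$ large. The added term does not affect \eqref{eq:OS}, since $N_+\cap N_-=\emptyset$.
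\end{proof}

\begin{thm}\label{thm:finite}
Let $r$ be admissible, let $\pi$ be an irreducible unitary representation of $G^c$, and let $F\subseteq\cH_K$ be an irreducible $K$-submodule. Then $\pi$ has a euclidean realization on $(M,M_r)$ in the bundle $G\times_KF$. In particular, every irreducible spherical representation comes from a reflection positive invariant distribution on $M\times M$.
\end{thm}

\begin{proof}
Use Proposition~\ref{prop:first} with $0\ne v\in F$. Choose a left invariant subspace $V\subseteq C^\infty(K)$ which $h\mapsto\int_Kh(k)\pi(k)v\,dk$ maps isomorphically onto $F$, and restrict $C$ and $q$ to $\cT(V)\subseteq C^\infty(G)$. The closure of the range of $q$ still contains $\cU(\g)F$.
\end{proof}

\section{The Markov property}\label{sec:4}

In this section we enlarge a model without changing $\widehat\cE$. We fix a model $(N,C,q)$ with Hilbert space $\cE$, an invariant volume on $N$, a function $a\in C^\infty_c(N_+)$ and $\eps>0$. We put $\xi=qa$. Our aim is a larger model in which $\xi$ has a representative of norm less than $\|\xi\|+\eps$.

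\subsection{Null vectors}

\begin{lem}\label{lem:null}
There is a vector $n_0$ in a unitary representation $\cE\oplus\cE'$ of $G$ with
\[ \|a+n_0\|=\|\xi\|,\qquad \la n_0,\theta\cE_+\ra=\{0\},\qquad \la n_0,\sigma k.n_0\ra=0\quad\text{for }k\in K. \]
\end{lem}

\begin{proof}
Let $P=\frac12(1+\theta)$. For $b\in\cE_+$ we have $\|qb\|^2=\la\theta b,b\ra\le\|Pb\|^2$. Hence there is a $K$-equivariant contraction $T:P\cE\to\cH$ with $TPb=qb$ for $b\in\cE_+$.

Since $\sigma\notin K$, we can extend $\pi|_K$ to $K\times\{e,\sigma\}\subseteq G$ by letting $\sigma$ act trivially. By Frobenius reciprocity there is an equivariant isometry $j$ of this representation into a unitary representation $\cE'$ of $G$. Then
\[ \iota=\big(T^*,\ j(1-TT^*)^{1/2}\big):\cH\to\cE\oplus\cE' \]
is a $K$-equivariant isometry with $\sigma$-fixed range. It satisfies $\la\iota\eta,b\ra=\la\eta,qb\ra$ for $\eta\in\cH$ and $b\in\cE_+$.

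Put $n_0=\iota\xi-a$. For $b\in\cE_+$ we get $\la n_0,\theta b\ra=\la\xi,qb\ra-\la qa,qb\ra=0$. As $k.a\in\cE_+$, it follows that
\[ \la n_0,\sigma k.n_0\ra=\la\iota\xi-a,\iota\pi(k)\xi\ra=\la\xi,\pi(k)\xi\ra-\la qa,\pi(k)\xi\ra=0.\qedhere \]
\end{proof}

Next we perturb $n_0$ so that both orthogonality relations hold on slightly larger sets. We use the Fourier algebra $A(G)$ (\cite{Ey64}). As $G$ is compact, it consists of all matrix coefficients $\la b,g.b'\ra$ of unitary representations, normed by the infimum of $\|b\|\,\|b'\|$. Closed subgroups, and hence their cosets, are sets of spectral synthesis (\cite{TT72}; see also \cite{He73}). This means that an element of $A(G)$ vanishing on $\sigma K$ is a norm limit of elements vanishing on neighborhoods of $\sigma K$.

\begin{lem}\label{lem:room}
There is a vector $n$ in a unitary representation of $G$ containing $\cE$ such that:
\begin{itemize}
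\item[\rm(i)] $\|a+n\|<\|\xi\|+\eps$.
\item[\rm(ii)] $\la n,\chi\ra=\int_Nu\chi$ for $\chi\in\cE$, where $u$ is smooth with support disjoint from $p^{-1}(\overline{M_-})$.
\item[\rm(iii)] The function $F(g)=\la n,g.n\ra$ vanishes on a neighborhood of $\sigma K$.
\end{itemize}
\end{lem}

\begin{proof}
For $u$ as in (ii), let $n_u\in\cE$ represent the functional $\chi\mapsto\int_Nu\chi$. We claim that these vectors are dense in $(\theta\cE_+)^\bot$. If $\chi\in\cE$ is orthogonal to all $n_u$, then it is supported in $p^{-1}(\overline{M_-})$. Choose a vector field on $M$ whose flow contracts $\overline{M_-}$ radially towards $\sigma.o$, and lift it through the submersion $p$. The lifted flow acts strongly continuously on the Sobolev space $\cE$, and for positive times it moves $\supp\chi$ into $N_-$. Mollifying, we see that $\chi\in\theta\cE_+$. This proves the claim.

Replacing the $\cE$-component of $n_0$ by some $n_u$, we obtain a vector $n_1$ which is arbitrarily close to $n_0$ and satisfies (ii). Let $F_i(g)=\la n_i,g.n_i\ra$ for $i=0,1$. By spectral synthesis, $F_0$ is close to some $F_2\in A(G)$ vanishing near $\sigma K$. As $\sigma K$ is stable under inversion, we may take $F_2$ hermitian. Then $F_1-F_2=D_+-D_-$ with positive definite functions $D_\pm$, where $D_+(e)+D_-(e)=\|F_1-F_2\|_{A(G)}$ is as small as we like.

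Fix $h\in C(G)$ with integral $1$ and with support so small that $\la h,g.h\ra_{L^2}=0$ near $\sigma K$. The function
\[ \psi(g)=\la h-1,g.(h-1)\ra_{L^2}=\la h,g.h\ra_{L^2}-1 \]
is positive definite and equals $-1$ near $\sigma K$. Hence $D_-+\psi D_+$ is positive definite, and its GNS vector $n_2$ is as short as we like. For $n=n_1\oplus n_2$ we have $F=F_1+D_-+\psi D_+$. Near $\sigma K$ this equals $F_2$, hence vanishes.
\end{proof}

\subsection{Localization}

We now represent $n$, up to a small error, by a function supported over $M_+$. The idea is to spread $n$ over a connected manifold which covers almost all of $M_+$. Each of its scalar products can then be attached to a pair of points $m\perp m'$, where it does not affect \eqref{eq:OS}. A large Dirichlet form along the manifold restores positivity.

\begin{prop}\label{prop:ext}
There is a model $(N\sqcup N',C',q')$, in which $C'$ extends $C$ and $q'$ extends $q$ by zero, and a function $a'\in C_c^\infty(N'_+)$ with $\|a+a'\|<\|\xi\|+\eps$.
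\end{prop}

\begin{proof}
Let $n,u,F$ be as in Lemma~\ref{lem:room}.

{\bf Step 1: The manifold $N'$.} By compactness there is a $t\in(0,r)$ with
\[ d(p(z)^*,o)\ge r+t\quad\text{for }z\in\supp u,\qquad d((g.o)^*,o)\ge2t\quad\text{for }g\in\supp F. \]
Let $S=\{x\in M:d(x,o)\le r-t\}$. By Lemma~\ref{lem:metric}(ii), for $z\in\supp u$ there is an $x_0\in S$ with $p(z)\perp x_0$. For $g\in\supp F$, the same lemma gives $x_1\in S$ with
\[ d(g^{-1}.x_1^*,o)=d((g.o)^*,x_1)\ge r+t, \]
and then $x_2\in S$ with $d(g^{-1}.x_1^*,x_2)=2r$. The relation $\perp$ is closed, and continuous surjections of compact metric spaces have Borel sections. We thus obtain Borel maps $x_0,x_1,x_2$ with values in $S$ and
\begin{equation}\label{eq:sel}
p(z)\perp x_0(z)\quad\text{for }z\in\supp u,\qquad x_1(g)\perp g.x_2(g)\quad\text{for }g\in\supp F.
\end{equation}

Using a cutoff function on the convex set $\Omega_r$, choose a smooth map $\gamma:M^\circ\to M_+$ which is the identity on $S$. We put
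\[ N'=G\times M^\circ,\qquad g.(y,x)=(gy,x),\qquad p(y,x)=y.\gamma(x). \]
Let $\Delta_1$ and $\Delta_2$ be the Laplacians of the two factors of $N'$. Fix an integer $s>\frac12\dim N'$, and write $\la f,f'\ra_s=\la f,(1-\Delta_1-\Delta_2)^sf'\ra_{L^2}$.

{\bf Step 2: The scalar products.} For $f,f'\in C^\infty(N')$ and $\chi\in C^\infty(N)$, define
\begin{align*}
B_1(f,\chi)&=\int_G\int_{\supp u}\overline{f(y,x_0(z))}\,u(z)\,\chi(y.z)\,dz\,dy,\\
B_2(f,f')&=\int_G\int_{\supp F}\overline{f(y,x_1(g))}\,F(g)\,f'(yg,x_2(g))\,dg\,dy.
\end{align*}
Both forms are $G$-invariant. By the Sobolev embedding, they are bounded on $H^s(N')\times\cE$ and $H^s(N')\times H^s(N')$, respectively. By \eqref{eq:sel}, the two arguments are always evaluated over points $m\perp m'$ of $M$. So \eqref{eq:perp} shows that both forms vanish when one argument is supported over $M_-$ and the other over $M_+$. For functions which do not depend on the second variable, we have
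\begin{equation}\label{eq:const}
B_1(h\otimes1,\chi)=\la h*n,\chi\ra,\qquad B_2(h\otimes1,h'\otimes1)=\la h*n,h'*n\ra.
\end{equation}

{\bf Step 3: Positivity.} For $\kappa>0$, consider on $\cK=\cE\oplus H^s(N')$ the bounded hermitian form with diagonal values
\[ B[\chi+f]=\|\chi\|^2+2\operatorname{Re}B_1(f,\chi)+\operatorname{Re}B_2(f,f)+\kappa\|f\|_s^2. \]
On the closed subspace $\cK^0=\cE\oplus(H^s(G)\otimes1)$, formula \eqref{eq:const} gives
\[ B[\chi+h\otimes1]=\|\chi+h*n\|^2+\kappa\|h\otimes1\|_s^2. \]
As $\|h*n\|\le c\|h\otimes1\|_s$, this dominates a positive multiple of the squared norm of $\cK^0$. Decompose $\Phi=\chi+f\in\cK$ orthogonally as $\Phi^0+f^\bot$ with $\Phi^0\in\cK^0$. Since $B$ is bounded, there are $c_1,c_2>0$ with
\[ B[\Phi]\ge c_1\|\Phi^0\|_\cK^2-c_2\|f^\bot\|_s^2. \]
As $M^\circ$ is connected, smooth functions $f$ satisfy $\la f,-\Delta_2f\ra_s\ge\lambda_1\|f^\bot\|_s^2$, where $\lambda_1$ is the first positive eigenvalue of $-\Delta_2$. For $R>c_2/\lambda_1$, the formula
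\[ C'[\chi+f]=B[\chi+f]+R\la f,-\Delta_2f\ra_s+\kappa\|f\|_{s+1}^2 \]
therefore defines a $G$-invariant scalar product equivalent to that of $\cE\oplus H^{s+1}(N')$. The terms involving $\kappa$ and $R$ are given by differential operators, and $N'_+\cap N'_-=\emptyset$. Together with Step~2, this shows that \eqref{eq:OS} holds with $q'(\chi+f)=q\chi$. Thus we have a model.

{\bf Step 4: The function $a'$.} Since $\gamma(M^\circ)$ is a compact subset of $M_+$, we have $a'=h\otimes1\in C_c^\infty(N'_+)$ whenever $h\in C^\infty(G)$ is supported close to $e$. Take $h$ from an approximate identity, so that $\|a+h*n\|<\|\xi\|+\eps$. As $\Delta_2a'=0$, we have, for every $R$,
\[ C'[a+a']\le\|a+h*n\|^2+2\kappa\|a'\|_{s+1}^2. \]
It remains to choose first $\kappa$ small and then $R$ large.
\end{proof}

\subsection{The realization theorem}

\begin{thm}\label{thm:main}
If $r$ is admissible, then every unitary representation of $G^c$ has a Markov euclidean realization on $(M,M_r)$.
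\end{thm}

\begin{proof}
Direct sums of Markov realizations are Markov realizations, so we may assume \eqref{eq:cyc}. Then $\cH$ is separable. Start with the model of Proposition~\ref{prop:first}. Choose a sequence $(a_j)$ in $C^\infty_c(G_r)$ in which every term occurs infinitely often and for which the $qa_j$ are dense in $\cH$. Apply Proposition~\ref{prop:ext} successively, with $a=a_j$ and $\eps=1/j$ in the $j$-th step.

We obtain realizations $(V_j,C_j,q_j)$, each extending the preceding one. Their union is a euclidean realization with fiber $V=\bigcup_jV_j$. In it, each $\xi=qa_j$ has representatives whose norm is arbitrarily close to $\|\xi\|$. Now Lemma~\ref{lem:basic}(ii) applies.
\end{proof}

With Example~\ref{ex:double}(b) and a small radius, we obtain:

\begin{cor}
Let $(U,K,\tau)$ be a compact symmetric Lie group with $\fq\ne\{0\}$. Every unitary representation of the dual group $K\exp(i\fq)\subseteq U_\C$ has a Markov euclidean realization by a reflection positive representation of $U$.
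\end{cor}

Covering groups of $K\exp(i\fq)$ contribute nothing further, because in a euclidean realization the group $K$ itself acts on $\widehat\cE$.

\section{Optimality}\label{sec:5}

In this section $\g$ is semisimple, $M^\circ$ is simply connected, and $d$ is the metric for the admissible radius $\pi/2$. For $t\le\pi$, the set $M_t$ is then the open $d$-ball of radius $t$ around $o$.

\subsection{The radius}

\begin{thm}\label{thm:radius}
If $\pi/2<r\le\pi$, then every representation with a euclidean realization on $(M,M_r)$ is trivial on $\exp(i\fq)$.
\end{thm}

\begin{proof}
A longest restricted root of an irreducible factor of $M^\circ$ gives a homomorphism $\mathrm{SU}_2(\C)\to G$ which maps $\mathrm{SO}_2(\R)$ into $K$. Its differential maps $\mathrm{diag}(i/2,-i/2)$ to an element $X\in\fq$ with $|X|=1$. Thus $k=\exp(2\pi X)\in K$ and $k^2=e$. The $K$-conjugates of these elements $X$ span $\fq$.

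Let $0<\eps<r-\pi/2$, and let $f$ be a section supported in $M_\eps$ with $k.f=\pm f$. The function $\psi(t)=C(\sigma.f,\exp(tX).f)$ satisfies $\psi(t+2\pi)=\pm\psi(t)$. By Lemma~\ref{lem:basic}(i), on a neighborhood of $[-\pi,\pi]$ we have
\[ \psi(t)=\|e^{tX/2}qf\|^2=\int_\R e^{t\lambda}\,d\mu(\lambda), \]
where $\mu$ is the spectral measure of $qf$ for $X$. If $qf\ne0$, the sign must be $+$. Then $\psi'(\pi)=\psi'(-\pi)$, which forces $\mu$ to be concentrated in $0$. We conclude that $\fq$ annihilates $qf$ for all $f$ supported in $M_\eps$.

By a partition of unity, every element of $\cT_+$ is a finite sum of sections $\exp(Y).f$, where $Y\in\Omega_r$ and $f$ is supported in $M_\eps\cap M_{r-|Y|}$. For these, $q(\exp(Y).f)=e^Yqf=qf$. Hence $\fq$ annihilates the dense subspace $q(\cT_+)$.
\end{proof}

\subsection{A characterization of spheres}

Let $\fa\subseteq i\fq$ be maximal abelian and $L=Z_K(\fa)$. The spherical principal series representations of $G^c$ act on $L^2(K/L)$. We call a covariance of finite rank \emph{coercive} if $C(f,f)\ge c\|f\|^2_{H^{-s}}$ for some $c,s>0$. The resolvents of the Laplacian are coercive, and so are the covariances constructed for Theorem~\ref{thm:finite}.

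\begin{thm}\label{thm:coercive}
Let $M^\circ$ be irreducible and $r\le\pi/2$. If a unitary spherical principal series representation has a coercive Markov realization of finite rank on $(M,M_r)$, then $M^\circ$ is a sphere.
\end{thm}

\begin{proof}
The $G$-isotypic components of $\cT(V)$ are finite-dimensional, so the natural map $\cE\to H^{-s}$ is injective. It maps $\cE_0\subseteq\cE_+\cap\theta\cE_+$ to distributions supported in
\[ S=\{m:d(m,o)\le\pi/2,\ d(m,o^*)\le\pi/2\}. \]
In particular $S\ne\emptyset$ and $o^*\in M^\circ$.

The orbit space of the identity component of $K$ in $M^\circ$ is the closed Weyl alcove (\cite[Ch.~VII]{Hel78}). This is a euclidean simplex with vertex $o$. In its barycentric coordinates $t_0,\dots,t_l$, we have $d(\cdot,o)=\pi(1-t_0)$. The Riemannian isometry $*$ induces an isometry of the simplex, so that $d(\cdot,o^*)=\pi(1-t_j)$ for some $j\neq0$. Hence $S$ is the single orbit given by $t_0=t_j=\frac12$.

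Elements of $H^{-s}$ supported in $S$ have bounded transversal order. Thus $\cE_0$ has a finite $K$-invariant filtration whose quotients embed into the distribution sections of homogeneous bundles of finite rank over $S$. By Weyl's law, the Casimir operator of $K$ has $O(t^{\dim S})$ eigenvalues of modulus at most $t^2$ on $\cE_0$. Since $\cE_0\cong L^2(K/L)$, we get $\dim S\ge\dim K/L$. So the orbit $S$ is regular, and the midpoint of an edge is an interior point of the simplex. This means that $l=1$ and that both endpoints are fixed points, i.e., $M^\circ$ is a sphere.
\end{proof}

\subsection{Projective spaces}

In rank one we can dispense with coercivity. Let $M^\circ=U/K$ be $\mathbb P^n(\C)$ or $\mathbb P^n(\mathbb H)$ with $n\ge2$, or $\mathbb P^2(\mathbb O)$. We take $U$ simply connected and $G$ as in Example~\ref{ex:double}(b). Then $G^c$ is $\mathrm{SU}_{1,n}$, $\mathrm{Sp}_{1,n}$ or $F_{4(-20)}$, the groups $K$ and $L$ are connected, and $\tau$ is inner on $U$.

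Let $m_1$ and $m_2\in\{1,3,7\}$ be the multiplicities of the restricted roots $\alpha$ and $2\alpha$, and put $\rho=\frac12m_1+m_2$. Write $\pi_\nu$ for the spherical principal series with parameter $\nu\alpha$, and normalize $\Delta$ to act in it by $z(\nu)=\rho^2-\nu^2$. We use two results of Kostant (\cite{Ko69}; see also \cite{JW77} and \cite[Ch.~III, \S11]{Hel08}):
\begin{itemize}
\item[(K1)] For $\nu\in i\R$, the unitary representation $\pi_\nu$ is irreducible.
\item[(K2)] There are pairwise inequivalent $K$-types $\delta_l$, $l\in\mathbb N$, in $L^2(K/L)$ with the following property. For each $D\in\cU(\g)$, the $\delta_l$-component of $\pi_\nu(D)1$ is a polynomial in $\nu$ which is divisible by
\[ \Big(\frac{\rho+\nu}2\Big)_l\Big(\frac{\rho+\nu+1-m_2}2\Big)_l,\qquad\text{where}\quad (x)_l=x(x+1)\cdots(x+l-1). \]
\end{itemize}
The obstruction comes from the double zeros of this product.

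\begin{thm}\label{thm:proj}
For $0\ne\lambda\in i\R$ and $r\le\pi/2$, the representation $\pi_\lambda$ has no Markov realization of finite rank on $(M,M_r)$.
\end{thm}

\begin{proof}
Let $(V,C,q)$ be a realization of finite rank. We show that $\delta_l$ does not occur in $\cE_0$ for large $l$.

{\bf Step 1: Reduction to scalar functions.} First we note that every irreducible $(\g,K)$-module with the infinitesimal character of $\pi_\lambda$ is spherical. By Harish-Chandra's Subquotient Theorem, it occurs in a principal series induced from an $L$-type of some highest weight $\Lambda$, with some parameter $\nu$. Then $(\Lambda+\rho_L,\nu\alpha)=w(\rho_L,\lambda\alpha)$ for an element $w$ of the Weyl group of $\g_\C$. Comparing imaginary parts shows that $w$ preserves $\R\alpha$. Hence $\nu=\pm\lambda$ and $\|\Lambda+\rho_L\|=\|\rho_L\|$, so that $\Lambda=0$. As $L$ is connected, (K1) proves the claim.

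Let $\cA\cong\cU(\g)\otimes_{\cU(\fk)}V$ be the module of distribution sections supported in $o$, and put $\cQ=\cA/\cU(\g)\cA^K$. Let $I$ be the annihilator of $\pi_\lambda$ in the center $\cZ$ of $\cU(\g)$. The module $\cQ/I\cQ$ is finitely generated and has no non-zero $K$-fixed vector. It therefore has no irreducible quotient, and hence vanishes. The $K$-isotypic components of $\cQ$ are finitely generated over $\cZ$ (\cite[Thm.~3.4.1]{Wa88}). By Nakayama's Lemma, some $P\in1+I$ annihilates the image of $V$, and thus all of $\cQ$.

The element $P$ commutes with $G$ and satisfies $qPf=qf$. As $\cT_+$ is spanned by $C_c^\infty(G_r)*\cA$, we obtain
\begin{equation}\label{eq:scalar}
P\cT_+\subseteq\operatorname{span}\{\chi*b:\chi\in C_c^\infty(G_r/K),\ b\in\cA^K\}.
\end{equation}

{\bf Step 2: Division.} Fix an odd integer $k\ge\deg P$. Put $\nu_j=\rho+2j$ and
\[ R(z)=\prod_{j=0}^{k-1}(z-z(\nu_j)). \]
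Since $z(\lambda)>0\ge z(\nu_j)$, we have $R(z(\lambda))>0$. Choose $\delta=\delta_l$ with $l\ge k+3$ so large that the Casimir operator $\Delta_K$ of $K$ acts in $\delta$ by a number less than $z(\nu_{k-1})$. In every unitary representation of $G$ we have $\Delta\le\Delta_K$. On the $\delta$-isotypic subspace, $R(\Delta)$ is therefore negative and invertible.

Let $\chi,\chi'\in C_c^\infty(G_r/K)$ be of type $\delta$, and put $\chi^\sharp(x)=\overline{\chi(x^\sharp)}$. We claim that
\begin{equation}\label{eq:supp}
\chi^\sharp*R(\Delta)^{-1}\chi'\in C_c^\infty(G_{2r}).
\end{equation}
The function $A=\chi^\sharp*\chi'$ is a radial function on $M$, supported in $\overline{M_t}$ for some $t<2r$. Let $\varphi_\nu=\varphi_{-\nu}$ be the radial solution of $\Delta\varphi=z(\nu)\varphi$ on $M_\pi$ with $\varphi(o)=1$. It continues the spherical function of $\pi_\nu$ analytically and is entire in $\nu$. As $\chi'$ is of type $\delta$,
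\[ \widetilde A(\nu):=\int A\varphi_\nu=\iint\overline{\chi(x)}\chi'(y)\Big(\dim\delta\int_K\overline{\operatorname{tr}\delta(h)}\,\varphi_\nu(x^\sharp hy)\,dh\Big)dx\,dy. \]
The kernel in parentheses is analytic on the connected set $G_r\times G_r$. Its derivatives at $(e,e)$ are of the form $\la1,\pi_\nu(D')E_\delta\pi_\nu(D)1\ra$, where $E_\delta$ is the isotypic projection. By (K2) and evenness in $\nu$, they vanish to second order at $\nu_0,\dots,\nu_{k-1}$. Hence so does $\widetilde A$.

Let $w$ be a smooth radial solution of $(\Delta-z(\nu_0))w=A$ on $M_\pi$. Outside $\overline{M_t}$ it solves the homogeneous radial equation. By Green's formula and $\widetilde A(\nu_0)=0$, its Wronskian with $\varphi_{\nu_0}$ vanishes there. Subtracting a multiple of $\varphi_{\nu_0}$ from $w$, we obtain a solution $A_1$ supported in $\overline{M_t}$, and $\widetilde A(\nu)=(z(\nu)-z(\nu_0))\widetilde A_1(\nu)$.

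Repeating this, we find a radial function $A_k$ supported in $\overline{M_t}$ with $R(\Delta)A_k=A$. Because the zeros were double, we still have $\widetilde A_k(\nu_j)=0$ for $j<k$. So $A_k$ is orthogonal to the kernel of $R(\Delta)$ in $C^\infty(M^\circ)^K$. The function in \eqref{eq:supp} solves the same equation and is also orthogonal to this kernel. It therefore equals $A_k$, which proves \eqref{eq:supp}.

{\bf Step 3: Comparison of signs.} For $b,b'\in\cA^K$, the invariance of $C$ yields a distribution $\beta$ on $G$ with
\[ C(\sigma.(\chi*b),\chi'*b')=\beta(\chi^\sharp*\chi')\qquad\text{for all }\chi,\chi'\in C^\infty(G). \]
The map $G_r\times G_r\to G_{2r}$, $(x,y)\mapsto x^\sharp y$, is a surjective submersion. So \eqref{eq:OS} implies $\Delta\beta=z(\lambda)\beta$ on $G_{2r}$. In the situation of Step~2, this gives $\beta(A)=R(z(\lambda))\beta(A_k)$. Projecting \eqref{eq:scalar} onto the type $\delta$, we conclude that
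\[ \la\theta Pf,R(\Delta)^{-1}Pf\ra=R(z(\lambda))^{-1}\|qf\|^2\qquad\text{for all }f\in\cT_+\text{ of type }\delta. \]
The left hand side is $\la\theta f,Tf\ra$ with $T=P^*PR(\Delta)^{-1}$. On the $\delta$-isotypic subspace of $\cE$ we have $T\le0$, and $T$ is bounded because $k\ge\deg P$. The identity thus extends to all $a\in\cE_+$ of type $\delta$. For $a\in\cE_0$ it reads
\[ 0\ge\la a,Ta\ra=R(z(\lambda))^{-1}\|a\|^2, \]
so that $a=0$. As $\delta$ occurs in $\pi_\lambda$, the realization is not Markov.
\end{proof}

\section{Perspectives}

Theorem~\ref{thm:proj} shows that bundles of infinite rank cannot be removed from Theorem~\ref{thm:main}, even for irreducible spherical representations. We have not classified the representations with a Markov realization of finite rank. In particular, we do not know whether Theorem~\ref{thm:coercive} remains true without coercivity when $M^\circ$ has rank at least two.

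\end{document}
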